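\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\f}{\mathbb{F}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\TF}{\mathrm{TF}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Nm}{\mathrm{Nm}}
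\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\colim}{colim}

\title[Cyclic homology and chromatic complexity]{Cyclic homology and the chromatic complexity of algebraic K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the chromatic heights at which the algebraic K-theory and the topological cyclic, negative cyclic, and periodic cyclic homology of Mahowald's Thom spectrum~$y(n)$ vanish. At every prime, each of the four is $K(m)$-acyclic if and only if $0<m<n$. This upgrades a theorem of Angelini-Knoll and Quigley from continuous to actual Morava K-theory, and it shows that the extra vanishing they found at $m=n$ does not persist. Our main tool at height~$n$ is a chromatic analogue of Goodwillie's theorem which holds for every associative ring spectrum~$R$: after $T(n)$-localization, the fiber of $\K(R)\to \K(L_{T(n-1)}R)$ is $\Sigma\THH(R)_{h\bT}$.
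\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The redshift program of Ausoni--Rognes~\cite{AR08} asks how algebraic K-theory changes the set of chromatic heights at which a ring spectrum is nontrivial. For commutative ring spectra, the largest such height goes up by one~\cite{BSY22,CMNN24,LMMT24,Yua21}. An associative ring spectrum can vanish at low heights and survive at high ones, so one can also ask what happens at the lower end. The standard test objects are Mahowald's Thom spectra~$y(n)$~\cite{Mah79,MRS01}, which are $K(m)$-acyclic exactly when $m<n$.

Angelini-Knoll--Quigley~\cite{AKQ} studied this question at $p=2$ by trace methods. Their main theorem says that the \emph{continuous} connective Morava K-theory $k(m)^c_*\TP(y(n))$ is annihilated by~$v_m$ for $0<m\le n$, and that $k(m)^c_*\TC^-(y(n))$ is annihilated by $v_m$ for $0<m<n$. Continuous homology is a limit over a tower which is not uniformly bounded below, so this does not determine the Morava K-theory of $\TP(y(n))$ or $\TC^-(y(n))$. Angelini-Knoll--Salch~\cite{AKS20} gave a criterion for passing to the limit, but one of its hypotheses has not been verified for~$y(n)$; see the last remark of~\cite{AKQ}. By other methods, Land--Mathew--Meier--Tamme~\cite{LMMT24} and Keenan--McCandless~\cite{KM24} proved that $\K(y(n))$ and $\TR(y(n))$, respectively, are $T(m)$-acyclic for $0<m<n$.

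Our main theorem settles the question at all heights and all primes.

\begin{thmx}[Theorems~\ref{thm:continuous}, \ref{thm:main}, and~\ref{thm:exponent}]\label{thmA}
Let $p$ be any prime and let $1\le n<\infty$.
\begin{enumerate}
\item For $F\in\{\K,\TC,\TC^-,\TP\}$ and $0\le m<\infty$,
\[
K(m)_*F(y(n))=0\iff T(m)_*F(y(n))=0\iff 0<m<n\,.
\]
\item For $0<m<n$, the modules $k(m)_*\TP(y(n))$ and $k(m)_*\TC^-(y(n))$ are annihilated by~$v_m^2$.
\item The module $k(m)^c_*\TP(y(n))$ is annihilated by $v_m$ for $0<m\le n$, and $k(m)^c_*\TC^-(y(n))$ is annihilated by $v_m$ for $0<m<n$.
\end{enumerate}
\end{thmx}

At $p=2$, part~(3) is the main theorem of~\cite{AKQ}, and our proof at odd primes follows their strategy. The vanishing of $\K$ and $\TC$ in part~(1) is the result of~\cite{LMMT24} just mentioned. Note that $K(n)_*\TP(y(n))$ is nonzero in spite of part~(3). This group was at one time expected to vanish, as recorded in the introduction of~\cite{AKS20}.

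The hardest case of part~(1) is that of $\K(y(n))$ at the critical height $m=n$. We deduce it from a theorem with no hypothesis on the ring spectrum.

\begin{thmx}[Theorem~\ref{thm:goodwillie}]\label{thmB}
For every prime~$p$, every $n\ge1$, and every $\bE_1$~ring spectrum~$R$, there is a natural fiber sequence
\[
L_{T(n)}\Sigma\THH(R)_{h\bT}\longrightarrow L_{T(n)}\K(R)\longrightarrow L_{T(n)}\K(L_{T(n-1)}R)\,.
\]
In particular, $L_{T(n)}\K(R)\simeq L_{T(n)}\Sigma\THH(R)_{h\bT}$ if $R$ is $T(n-1)$-acyclic.
\end{thmx}

The purity theorem of~\cite{LMMT24,CMNN24} says that $L_{T(n)}\K(R)$ depends only on the heights $n-1$ and~$n$ of~$R$. Theorem~\ref{thmB} computes the contribution of height~$n$. It is an analogue of Goodwillie's comparison of relative rational K-theory with cyclic homology~\cite{Goo86}. At odd primes, Devalapurkar--Raksit~\cite{DR25} proved height one versions of the fiber squares of Antieau--Mathew--Morrow--Nikolaus~\cite{AMMN22}, and Angelini-Knoll--Bay{\i}nd{\i}r~\cite{AKB26} used their work to compute $\pi_*L_{K(1)}\K(K(1))$. This is the closest earlier work that we know, and we claim no novelty for the case of Theorem~\ref{thmB} in which $n=1$ and $p$ is odd.

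The statements about $\TC^-$ and $\TP$ rest on the observation that $y(n)$ is \emph{smooth}, that is, compact as a bimodule over itself.

\begin{thmx}[Propositions~\ref{prop:vanishing} and~\ref{prop:segal}]\label{thmC}
Let $R$ be a smooth $\bE_1$~ring spectrum.
\begin{enumerate}
\item If $m\ge1$ and $R$ is $T(m-1)\oplus T(m)$-acyclic, then $\TC^-(R)$ and $\TP(R)$ are $T(m)$-acyclic.
\item If $R$ is connective, then the Frobenius $\TC^-(R)^\wedge_p\to\TP(R)^\wedge_p$ is an equivalence.
\end{enumerate}
\end{thmx}

\begin{rem}
Several ideas in the proofs are borrowed. The reduction to a free bimodule in Theorem~\ref{thmC}(2) is the argument that Lawson~\cite{Law20}, following Lipshitz--Treumann, uses for the relative Tate diagonal. Proposition~\ref{prop:lubin-tate} combines Yuan's use of the K-theory of a Tate construction~\cite{Yua21} with the use of the Tate orbit lemma in~\cite{AMMN22}. In Proposition~\ref{prop:free}, the reduction to suspension spectra by a $v_n$~self-map is modeled on Kuhn's work on infinite loop spaces~\cite{Kuh06}, and the computation of $\TC$ in that case goes back to~\cite{CCGH87,BHM93}.
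\end{rem}

\begin{rem}
Smoothness cannot simply be dropped from Theorem~\ref{thmC}(1); see Remark~\ref{rem:nonsmooth}. We do not decide whether it can be replaced by connectivity, whether the exponent in Theorem~\ref{thmA}(2) is optimal, or what the continuous Morava K-theory of $\TP(y(n))$ is for $m>n$.
\end{rem}

\subsection{Outline}
Section~\ref{sec:smooth} treats smooth ring spectra and proves Theorem~\ref{thmC}. In Section~\ref{sec:euler}, we prove a Tate vanishing theorem for the circle action on their topological Hochschild homology. We use it in Section~\ref{sec:goodwillie} to prove Theorem~\ref{thmB}. Section~\ref{sec:yn} contains the computations specific to $y(n)$, and Section~\ref{sec:final} completes the proof of Theorem~\ref{thmA}.

\subsection{Conventions}
The prime $p$ is arbitrary. A \emph{ring} is an $\bE_1$~ring spectrum, $\K$ is nonconnective K-theory, and $\TC$ is $p$-completed. For $n\ge1$, $T(n)$ is the telescope of a $v_n$~self-map of a finite spectrum of type~$n$~\cite{HS98}. We put $T(0)=\bS[1/p]$ and $K(0)=H\mathbb{Q}$. We write $L_n^f$ for the smashing localization at $T(0)\oplus\dots\oplus T(n)$. For $n\ge1$, bounded above spectra are $T(n)$-acyclic and $p$-completion is a $T(n)$-equivalence. A $T(n)$-acyclic spectrum is $K(n)$-acyclic, and for $n\ge 1$ the converse holds for rings~\cite[Lemma~2.3]{LMMT24}.

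A \emph{$\bT$-spectrum} is a spectrum with an action of the circle~$\bT$. Let $\lambda$ be the standard complex representation, $a\colon S^0\to S^\lambda$ its Euler class, and $\rho\colon\bT\to\bT$ the $p$-th power map, which identifies $\bT/C_p$ with~$\bT$. The cofiber of the norm $\Sigma X_{h\bT}\to X^{h\bT}$ is
\[
X^{t\bT}\simeq\colim_j\,(S^{j\lambda}\otimes X)^{h\bT}.
\]
We write $P(-)$, $P_p(-)$, and $E(-)$ for polynomial algebras, truncated polynomial algebras of height~$p$, and exterior algebras over~$\f_p$.

The following results are used repeatedly.
\begin{itemize}
\item \emph{Purity}~\cite{LMMT24,CMNN24}. For $n\ge1$, a map of rings which is a $T(n-1)\oplus T(n)$-equivalence induces a $T(n)$-equivalence on~$\K$.
\item \emph{Dundas--Goodwillie--McCarthy}~\cite{DGM13}. For a map of connective rings which is an isomorphism on $\pi_0$, relative $\K$ and relative $\TC$ agree $p$-adically.
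\item \emph{Nikolaus--Scholze}~\cite[Lemmas~I.2.1, II.4.2, and Corollary~1.5]{NS18}. If $X$ is a bounded below $\bT$-spectrum, then $(X_{hC_p})^{tC_p}=0$ and $(X^{t\bT})^\wedge_p\simeq(X^{tC_p})^{h\bT}$. If $X$ is also cyclotomic, then $\TC(X)$ is $p$-adically the fiber of $\can-\varphi\colon X^{h\bT}\to X^{t\bT}$.
\end{itemize}

\section{Smooth ring spectra}\label{sec:smooth}
In this section, we show that Thom spectra such as $y(n)$ are smooth, and we prove Theorem~\ref{thmC}.

\subsection{Two sources of smooth rings}
\begin{defin}
A ring $R$ is \emph{smooth} if it is a compact module over $R^e=R\otimes R^{\mathrm{op}}$.
\end{defin}

\begin{lem}\label{lem:thom}
Let $X$ be a finite CW complex with one $0$-cell, and let $R$ be the Thom spectrum of a loop map $\Omega X\to B\mathrm{GL}_1\bS_{(p)}$. Then $R$ is a cell $R^e$-module with one cell $\Sigma^jR^e$ for each $j$-cell of~$X$, and the bottom cell is the multiplication $R^e\to R$. In particular, $R$ is smooth, and $\THH(R)$ has a finite filtration with one quotient $\Sigma^jR$ for each $j$-cell of~$X$.
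\end{lem}
\begin{proof}
Put $G=\Omega X$. Spaces with a two-sided $G$-action are equivalent to spaces over $X\times X$, and $G$ corresponds to the diagonal of~$X$. So $G$ is built from free cells $G\times D^j\times G$, one for each $j$-cell of~$X$. Regarded as a space over $B\mathrm{GL}_1\bS_{(p)}$, such a cell is the free $G$-bimodule on a map $D^j\to B\mathrm{GL}_1\bS_{(p)}$. The Thom spectrum functor is symmetric monoidal and preserves colimits~\cite{ABG18}, so it sends this cell, modulo its boundary, to $\Sigma^jR^e$. The last claim follows by applying $R\otimes_{R^e}-$.
\end{proof}

\begin{lem}\label{lem:compact}
Let $A$ be a compact object in the $\infty$-category of rings. Then $A$ is smooth. Any map from $A$ to an $L^f_{n-1}$-acyclic ring factors through a smooth $L^f_{n-1}$-acyclic ring.
\end{lem}
\begin{proof}
The bimodule $L_A=\fib(A\otimes A\to A)$ corepresents the functor sending $M$ to the space of ring sections of $A\oplus M\to A$~\cite[Theorem~7.3.5.1]{HA}. This functor preserves filtered colimits, so $L_A$ is compact and $A$ is smooth. For the second claim, write the target as a filtered colimit of compact rings~$R_i$. For $i$ large, the map factors through $R_i$, and $1=0$ in $\pi_0L^f_{n-1}R_i$ because $L^f_{n-1}$ is smashing.
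\end{proof}

\subsection{Vanishing of $\TC^-$ and $\TP$}
The spectrum $\THH(R)$ need not be a ring. We get around this by letting the center of $R$ act on it.

\begin{const}\label{const:center}
Let $Z(R)=\tau_{\ge0}\End_{R^e}(R)$. This is a connective $\bE_2$~ring, and $R$ is a module over it in the $\infty$-category of rings~\cite[\S5.3.1]{HA}. Since $\THH$ is symmetric monoidal, $\THH(Z(R))$ is a ring in $\bT$-spectra and $\THH(R)$ is a module over it.
\end{const}

\begin{lem}\label{lem:center}
Let $m\ge0$. If $R$ is smooth and $T(m)$-acyclic, then $Z(R)$ is $T(m)$-acyclic.
\end{lem}
\begin{proof}
The bimodule $R$ lies in the thick subcategory generated by $R^e$. Hence $\End_{R^e}(R)$ lies in the thick subcategory of spectra generated by~$R$, and so it is $T(m)$-acyclic. Passing to the connective cover preserves this property.
\end{proof}

\begin{prop}\label{prop:vanishing}
Let $m\ge1$ and let $R$ be a smooth $T(m-1)\oplus T(m)$-acyclic ring. Then $\TC^-(R)$ and $\TP(R)$ are $T(m)$-acyclic.
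\end{prop}
\begin{proof}
Both are modules over the ring $\TC^-(Z(R))$, whose unit factors through $\K(Z(R))$ by the trace. By Lemma~\ref{lem:center} and purity, $\K(Z(R))$ is $T(m)$-acyclic.
\end{proof}

\begin{rem}\label{rem:nonsmooth}
The ring $R=\End_{H\z}(H\f_p)$ is $T(m)$-acyclic for all $m\ge0$. Since $\Perf(R)$ is the kernel of $\Perf(\z)\to\Perf(\z[1/p])$, there is a $p$-adic equivalence $\THH(R)\to\THH(\z)$ of $\bT$-spectra. The spectra $\TC^-(\z)$ and $\TP(\z)$ are $K(1)$-equivalent, and they are not $K(1)$-acyclic because $\TC(\z)$ is not. So Proposition~\ref{prop:vanishing} fails without smoothness.
\end{rem}

\subsection{The Segal conjecture}
\begin{prop}\label{prop:segal}
Let $R$ be a smooth connective ring. Then $\varphi\colon\THH(R)\to\THH(R)^{tC_p}$ is a $p$-adic equivalence. Hence it induces an equivalence $\TC^-(R)^\wedge_p\simeq\TP(R)^\wedge_p$.
\end{prop}
\begin{proof}
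For a bimodule $M$, the spectrum $U(M)=\THH(R;M^{\otimes_Rp})$ is the realization of a simplicial $C_p$-spectrum $(M\otimes R^{\otimes\bullet})^{\otimes p}$. The Tate diagonal gives a natural map
\[
\varphi_M\colon\THH(R;M)=|M\otimes R^{\otimes\bullet}|\longrightarrow\big|\big((M\otimes R^{\otimes\bullet})^{\otimes p}\big)^{tC_p}\big|\longrightarrow U(M)^{tC_p},
\]
and $\varphi_R=\varphi$; see~\cite[\S III.2]{NS18} and~\cite[Theorem~6.31]{KMN23}. The target is exact in~$M$, as in~\cite[Proposition~III.1.1]{NS18}. Indeed, a cofiber sequence $M'\to M\to M''$ gives a finite $C_p$-equivariant filtration of $U(M)$ whose extreme quotients are $U(M')$ and $U(M'')$ and whose other quotients are induced. Since $R$ is smooth, it therefore suffices to show that $\varphi_M$ is a $p$-adic equivalence for $M=R^e$.

In that case $M\otimes R^{\otimes\bullet}$ is the two-sided bar construction $B_\bullet(R,R,R)$. After regrouping the tensor factors, the simplicial object defining $U(M)$ is $B_\bullet(R,R,R)^{\otimes p}$. The augmented simplicial object $B_\bullet(R,R,R)\to R$ is split, so every functor preserves its colimit. Thus $\varphi_M$ is the Tate diagonal $R\to(R^{\otimes p})^{tC_p}$, which is a $p$-completion because $R$ is bounded below~\cite[Theorem~III.1.7]{NS18}. The last claim follows by taking homotopy fixed points.
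\end{proof}

\begin{cor}\label{cor:nonvanishing}
Let $m\ge1$ and let $R$ be a smooth connective ring with $K(m)_*\THH(R)\ne0$. Then none of $\THH(R)_{h\bT}$, $\TC^-(R)$, and $\TP(R)$ is $K(m)$-acyclic.
\end{cor}
\begin{proof}
Put $X=\THH(R)$. There is a cofiber sequence $X\to X_{h\bT}\to(S^\lambda\otimes X)_{h\bT}$. By the Thom isomorphism, the last two terms have the same $K(m)$-homology up to a shift. So $K(m)_*X_{h\bT}\ne0$. The norm sequence shows that $\TC^-(R)$ and $\TP(R)$ are not both $K(m)$-acyclic, and by Proposition~\ref{prop:segal} they have isomorphic $K(m)$-homology.
\end{proof}

\section{Nilpotence of the Euler class}\label{sec:euler}
In this section and the next, we fix $n\ge1$ and write $L=L_{T(n)}$. Let $D$ be the endomorphism ring of a finite spectrum of type~$n$, and let $v\in\pi_dD$ be a $v_n$~self-map of even degree $d>0$. We take $T(n)$ to be the ring $D[v^{-1}]=L_n^fD$. Then $D\otimes LX\simeq T(n)\otimes X$ for every spectrum~$X$.

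A $\bT$-spectrum $X$ is \emph{$a$-nilpotent} if $a^j\colon X\to S^{j\lambda}\otimes X$ is equivariantly null for some~$j$. This property passes to retracts and implies $X^{t\bT}=0$. Conversely, if $X$ is a ring in $\bT$-spectra and $X^{t\bT}=0$, then some $a^j$ annihilates the unit, so every $X$-module is $a$-nilpotent. Our goal is the following.

\begin{thm}\label{thm:euler}
If $R$ is a smooth $T(n-1)$-acyclic ring, then $T(n)\otimes\THH(R)$ is $a$-nilpotent.
\end{thm}

\subsection{Lubin--Tate coefficients}
Let $E_n$ be a Lubin--Tate theory of height $n$ and let $e=\tau_{\ge0}E_n$. Both carry the trivial $\bT$-action.

\begin{prop}\label{prop:lubin-tate}
If $Z$ is a connective $T(n-1)$-acyclic $\bE_2$~ring, then $(e\otimes\THH(Z))^{t\bT}$ is $T(n)$-acyclic.
\end{prop}
\begin{proof}
Put $X=\THH(Z)$, and consider the map
\[
B'=\tau_{\ge0}(e^{hC_p})\longrightarrow\tau_{\ge0}(e^{tC_p})=B
\]
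of $\bE_\infty$~rings with an action of $\bT/C_p\cong\bT$.

First, $B$ is $T(n)$-acyclic. To see this, let $[p](t)=\sum c_jt^j$ be the $p$-series of a complex orientation of~$e$. The coefficient $c_{p^n}$ generates $\pi_{2p^n-2}e$ over $\pi_0e$, so it divides $c_j$ for all $j\ge p^n$. It therefore lies in the ideal $(c_1,\dots,c_{p^n-1})$ of $\pi_*e^{tC_p}=e_*((t))/[p](t)$. In the ring $K(n)_*(e^{tC_p})$, the generators of this ideal vanish and $c_{p^n}$ is a unit. So this ring is zero.

By purity, $\K(B\otimes Z)$ is $T(n)$-acyclic. The universal property of $\THH$ of an $\bE_\infty$~ring gives an equivariant ring map $\THH(B)\to B$. Hence the unit of the ring $(B\otimes X)^{t\bT}$ factors as
\[
\bS\to\K(B\otimes Z)\to(\THH(B)\otimes X)^{h\bT}\to(B\otimes X)^{t\bT},
\]
and $(B\otimes X)^{t\bT}$ is $T(n)$-acyclic.

Since $e_{hC_p}$ is connective, it is the fiber of $B'\to B$. We have $e_{hC_p}\otimes X\simeq(e\otimes\rho^*X)_{hC_p}$, and the $\bT$-Tate construction of this spectrum vanishes $p$-adically by the results of Nikolaus--Scholze. So $(B'\otimes X)^{t\bT}$ is $T(n)$-acyclic.

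Finally, $E_n^*(BC_p)$ is free over $E_n^*$ on $1,x,\dots,x^{p^n-1}$, where $x$ is restricted from $E_n^0(B\bT)=\pi_0(E_n^{hC_p})^{h(\bT/C_p)}$. These classes define an equivariant equivalence $E_n^{\oplus p^n}\simeq E_n^{hC_p}$. Taking connective covers gives $e^{\oplus p^n}\simeq B'$. Thus $(e\otimes X)^{t\bT}$ is a retract of $(B'\otimes X)^{t\bT}$.
\end{proof}

\subsection{Descent to the telescope}
Descent along $E_n$ only gives $K(n)$-local information. To reach $T(n)$ we use the Hopkins--Smith vanishing curve, which is a quantitative form of the nilpotence theorem.

\begin{thm}[{Hopkins--Smith; see \cite[\S3]{Mat18} and \cite[Appendix~B]{BHS23}}]\label{thm:curve}
For every $\varepsilon>0$ there is a constant $c$ with the following property. If $Y$ is any connective $p$-local spectrum, then every class in $\pi_iY$ of Adams--Novikov filtration at least $\varepsilon i+c$ is zero.
\end{thm}

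\begin{prop}\label{prop:descent}
Let $X$ be a connective ring in $\bT$-spectra. If $(E_n\otimes T(n)\otimes X)^{t\bT}=0$, then $(T(n)\otimes X)^{t\bT}=0$.
\end{prop}
\begin{proof}
The spectra $W$ with $(W\otimes T(n)\otimes X)^{t\bT}=0$ form a thick subcategory containing all $E_n$-modules. By the Hopkins--Ravenel theorem, $L_n\bS$ lies in the thick tensor ideal generated by~$E_n$, so this subcategory contains $L_nMU$. By the localization theorem, $L_nMU\otimes T(n)\simeq MU\otimes T(n)$. (See~\cite[Chapters~7 and~8]{Rav92} for both.) Hence the unit of $MU\otimes T(n)\otimes X$ is annihilated by $a^N$ for some~$N$.

Put $A=D\otimes X$ and $I=\fib(\bS\to MU)$. Let $U=\Sigma^\infty_+S((N+1)\lambda)$ be the fiber of $a^{N+1}\colon \bS\to S^{(N+1)\lambda}$. It is a compact $\bT$-spectrum. So, after replacing $v$ by a power, the map
\[
y=va^N\colon S^d\longrightarrow S^{N\lambda}\otimes A
\]
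becomes null when restricted to $\Sigma^dU$ and composed with the unit of~$MU$. A nullhomotopy extends $y$ to a map of arrows
\begin{equation}\label{eq:arrows}
\Sigma^d(U\to\bS)\longrightarrow(I\to\bS)\otimes S^{N\lambda}\otimes A\,.
\end{equation}
We will show that $y^k$ is divisible by $a^{kN+1}$ for a suitable~$k$.

Given a map $P\to\bS$, let $P_{k,\bullet}$ be the $k$-th Day convolution power of the filtered object $\dots\to0\to P\to\bS$, in which $P$ has filtration one. Then $P_{k,0}=\bS$, and $P_{k,j}/P_{k,j+1}$ is a sum of copies of $P^{\otimes j}\otimes(\bS/P)^{\otimes(k-j)}$. The $k$-th power of~\eqref{eq:arrows} shows that, for every~$s$, the restriction of $y^k$ to $\Sigma^{kd}U_{k,s}$ lifts to $I_{k,s}\otimes S^{kN\lambda}\otimes A$. We take $k=(N+1)s$ and make two observations.

First, $I_{k,s}\to\bS$ has Adams--Novikov filtration at least~$s$. Indeed, $MU\otimes I\to MU$ is null as a map of $MU$-modules. The corresponding filtered $MU$-module is therefore the sum of the unit and an object concentrated in filtration one. The unit vanishes in positive filtration, and any convolution with the second summand has null transition maps. So each map $I_{k,j+1}\to I_{k,j}$ is null after tensoring with~$MU$.

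Second, put $U'=\Sigma^\infty_+S((kN+1)\lambda)$. Then $U'\to\bS$ lifts to $U_{k,s}$. Indeed, $U'$ is built from the cells $\Sigma^{2i}\bT_+$ with $0\le i\le kN$, while the homotopy of $\bS/U_{k,s}$ vanishes below degree
\[
2(N+1)(k-s+1)=2(kN+N+1)\,.
\]

Let $Y$ be the spectrum of equivariant maps $U'\to S^{kN\lambda}\otimes A$. Since $U'$ is compact, the restriction of $y^k$ to $\Sigma^{kd}U'$ is a class in $\pi_{kd}Y$ which lifts to $\pi_{kd}(I_{k,s}\otimes Y)$. It thus has filtration at least $s$ and degree $(N+1)ds$. The spectrum $Y$ is a finite extension of the spectra $\Sigma^{2i}A$ with $0\le i\le kN$. So it is $p$-local and bounded below independently of~$s$. By Theorem~\ref{thm:curve}, the class vanishes for large~$s$.

We conclude that $y^k=a^{kN+1}z$ for some $z\colon S^{kd}\to S^{-\lambda}\otimes A$, that is,
\[
a^{kN}(v^k-az)=0\,.
\]
Since $a$ is nonequivariantly null, the class underlying $v^k-az$ is~$v^k$. So multiplication by $v^k-az$ is an equivariant self-equivalence of $T(n)\otimes X$. Hence $a^{kN}$ annihilates the unit of $T(n)\otimes X$.
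\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
Put $X=\THH(Z(R))$. The unit of the ring $(E_n\otimes T(n)\otimes X)^{t\bT}$ factors through $T(n)\otimes(e\otimes X)^{t\bT}$, which is zero by Lemma~\ref{lem:center} and Proposition~\ref{prop:lubin-tate}. By Proposition~\ref{prop:descent}, $(T(n)\otimes X)^{t\bT}=0$. The theorem follows because $T(n)\otimes\THH(R)$ is a module over $T(n)\otimes X$.
\end{proof}

\section{Algebraic K-theory and cyclic homology}\label{sec:goodwillie}
We now prove Theorem~\ref{thmB}. We construct a comparison map for certain augmented rings, check that it is an equivalence on free algebras, and reduce the general case to this one by excision.

\subsection{Construction of the comparison map}
Let $\cV$ be the $\infty$-category of $1$-connective $L^f_{n-1}$-acyclic spectra. It is closed under colimits and tensor products. A map from a $1$-connective finite spectrum to an object of $\cV$ factors through a finite object of~$\cV$: one cones off, in turn, a large power of $p$ and large powers of $v_i$~self-maps for $0<i<n$. So every object of $\cV$ is a filtered colimit of finite objects of~$\cV$.

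Let $\cA$ be the $\infty$-category of augmented rings $A\to\bS$ whose augmentation ideal lies in~$\cV$, or equivalently of nonunital algebras in~$\cV$. The forgetful functor from $\cA$ to rings preserves colimits. The category $\cA$ is compactly generated by the free algebras
\[
\bS\langle V\rangle=\bigoplus_{k\ge0}V^{\otimes k},\qquad V\in\cV\text{ finite},
\]
so its compact objects are compact as rings. By the bar resolution, these free algebras also generate $\cA$ under sifted colimits. For $A\in\cA$ and a functor~$F$, we write $\widetilde F(A)=\fib(F(A)\to F(\bS))$.

\begin{lem}\label{lem:retract}
If $A\in\cA$ is compact, then $T(n)\otimes\widetilde{\THH}(A)$ is $a$-nilpotent.
\end{lem}
\begin{proof}
Let $J$ be the augmentation ideal. By Lemma~\ref{lem:compact}, $A$ is smooth. So the right module $\bS=\bS\otimes_AA$ lies in the thick subcategory generated by $\bS\otimes_A(A\otimes A)=A$. Thus $\bS$ and $J$ are perfect right $A$-modules. It follows that $\End_A(J)$ lies in the thick subcategory of spectra generated by~$J$, so it is $L^f_{n-1}$-acyclic. By Lemma~\ref{lem:compact}, the left action $A\to\End_A(J)$ factors through a smooth $L^f_{n-1}$-acyclic ring~$R$.

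Consider the cofiber sequence
\[
(-\otimes_AJ)\longrightarrow\mathrm{id}\longrightarrow(-\otimes_A\bS)
\]
of exact endofunctors of $\Perf(A)$. The first factors through $\Perf(R)$, and the last factors through the base change $\Perf(A)\to\Perf(\bS)$. By additivity for $\THH$, the split inclusion $\widetilde{\THH}(A)\to\THH(A)$ factors equivariantly through $\THH(R)$. So $\widetilde{\THH}(A)$ is a retract of $\THH(R)$, and Theorem~\ref{thm:euler} applies.
\end{proof}

\begin{const}
For $A\in\cA$ and $X=\widetilde{\THH}(A)$, there are natural maps of $T(n)$-local spectra
\[
L\widetilde{\TC}(A)\xrightarrow{\ \alpha\ }(LX)^{h\bT}\xleftarrow{\ \Nm\ }L\Sigma X_{h\bT}\,.
\]
The map $D\otimes\Nm$ is the norm of $T(n)\otimes X$. So if $A$ is compact, then $\Nm$ is an equivalence by Lemma~\ref{lem:retract}, and we define
\[
\theta_A=\Nm^{-1}\circ\alpha\colon L\widetilde{\TC}(A)\longrightarrow L\Sigma\widetilde{\THH}(A)_{h\bT}\,.
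\]
The functor $\THH$ preserves sifted colimits, and $\TC/p$ preserves all colimits of connective cyclotomic spectra~\cite[Theorem~G]{CMM21}. So the source and target of $\theta$ preserve sifted colimits as functors from $\cA$ to $T(n)$-local spectra. In particular, $\theta$ extends uniquely to a natural transformation on all of~$\cA$.
\end{const}

\subsection{Free algebras}
\begin{prop}\label{prop:free}
The map $\theta_A$ is an equivalence for every $A\in\cA$.
\end{prop}
\begin{proof}
It suffices to show that $\alpha$ is an equivalence when $A=\bS\langle V\rangle$ with $V\in\cV$ finite. Choose a $v_n$~self-map $\Sigma^cV\to V$ with $c>0$ even, taking the zero map if $V$ has type greater than~$n$. It is an $L_n^f$-equivalence, and so is $\bS\langle\Sigma^cV\rangle\to\bS\langle V\rangle$. The latter map induces an equivalence on the target of~$\alpha$. By the Dundas--Goodwillie--McCarthy theorem and purity, it also induces an equivalence on the source. Some $\Sigma^{ic}V$ is the suspension spectrum of a pointed finite complex~$Y$. We may therefore assume that
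\[
V=\Sigma^\infty Y',\qquad Y'=S^{2j}\wedge Y,
\]
where $Y$ is fixed and $j$ is as large as we wish.

Now $A$ is the suspension spectrum of the free pointed monoid $\bigvee_{k\ge0}(Y')^{\wedge k}$. We use the standard description of the cyclotomic structure by the cyclic bar construction of this monoid~\cite{BHM93,HM97}. It gives
\[
X=\widetilde{\THH}(A)\simeq\bigoplus_{k\ge1}\Sigma^\infty B_k(Y'),\qquad B_k(Y')=\bT_+\wedge_{C_k}(Y')^{\wedge k}.
\]
The diagonal gives $\bT$-maps of spaces $\Delta\colon\rho^*B_k(Y')\to B_{pk}(Y')$, and hence a map $\Delta\colon\rho^*X\to X$. The Frobenius is the composite of its adjoint $X\to X^{hC_p}$ with the canonical map to $X^{tC_p}$. Thus $\can-\varphi=\can\circ(1-\Psi)$, where
\[
\Psi\colon X^{h\bT}\longrightarrow(\rho^*X)^{h\bT}\xrightarrow{\ \Delta\ }X^{h\bT}.
\]
The $k$-th summand of $X$ is $k$-connective, so the sum is also a product. Since $\Psi$ sends the $k$-th factor to the $pk$-th, $1-\Psi$ is an equivalence. It therefore induces a $p$-adic equivalence $\epsilon$ from $\widetilde{\TC}(A)$ to $\fib(\can)=\Sigma X_{h\bT}$.

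We claim that $T(n)\otimes\Delta$ is equivariantly null if $j$ is large. Granting this, the composite of $\Psi$ with $X^{h\bT}\to(LX)^{h\bT}$ is null after tensoring with~$D$. Then $D\otimes\alpha\simeq D\otimes(\Nm\circ L\epsilon)$, so $\alpha$ is an equivalence.

To prove the claim, let $W_k=\lambda\oplus\lambda^{\otimes2}\oplus\dots\oplus\lambda^{\otimes k}$. Its restriction to $C_k$ is the complex regular representation, so there is a $\bT$-homeomorphism
\[
B_k(Y')\cong S^{jW_k}\wedge B_k(Y)\,.
\]
The group $C_p$ acts trivially on $\rho^*B_k(Y')$, so $\Delta$ lands in the $C_p$-fixed points of $B_{pk}(Y')$. Since $\lambda^{C_p}=0$, it factors through the inclusion
\[
a^j\colon S^{j(W_{pk}-\lambda)}\wedge B_{pk}(Y)\longrightarrow S^{jW_{pk}}\wedge B_{pk}(Y)\,.
\]
Apply Lemma~\ref{lem:retract} to $\bS\langle\Sigma^\infty Y\rangle$. It shows that, for large $j$, the map $a^j$ is null on $T(n)\otimes\Sigma^\infty B_{pk}(Y)$ for all $k$ at once. This proves the claim.
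\end{proof}

\subsection{The fiber sequence}
\begin{thm}\label{thm:goodwillie}
For every ring $R$, the fiber of $L\K(R)\to L\K(L_{T(n-1)}R)$ is naturally equivalent to $L\Sigma\THH(R)_{h\bT}$.
\end{thm}
\begin{proof}
The map $L^f_{n-1}R\to L_{T(n-1)}R$ is a $T(n-1)$-equivalence of $T(n)$-acyclic rings. By purity, we may replace $L_{T(n-1)}R$ by $L^f_{n-1}R$. Let $J=\fib(R\to L^f_{n-1}R)$, and form the augmented ring
\[
J^+=\bS\times_{L^f_{n-1}R}R\simeq\bS\oplus J\,.
\]
The map $\bS\otimes_{J^+}R\to L^f_{n-1}R$ is an $L^f_{n-1}$-equivalence, because $J^+\to\bS$ is one. Its source and target are both $D$-acyclic, because $J^+\to\bS\times R$ is a $D$-equivalence and $\bS\otimes_{\bS\times R}R=0$. So the map is an equivalence. Under this condition, K-theory takes the pullback square defining $J^+$ to a pullback square~\cite[Corollary~1.4]{LT19}. Thus
\[
\fib\big(\K(R)\to\K(L^f_{n-1}R)\big)\simeq\widetilde{\K}(J^+)\,.
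\]

The spectrum $\tau_{\le0}J$ is bounded above and has $p$-power torsion homotopy groups, so it is $L_n^f$-acyclic. Hence the augmented ring $A=\bS\oplus\tau_{\ge1}J$ lies in~$\cA$, and $A\to J^+$ is an $L_n^f$-equivalence. Purity, the Dundas--Goodwillie--McCarthy theorem, and Proposition~\ref{prop:free} give
\[
L\widetilde{\K}(J^+)\simeq L\widetilde{\K}(A)\simeq L\widetilde{\TC}(A)\simeq L\Sigma\widetilde{\THH}(A)_{h\bT}\,.
\]
Finally, $A\to\bS\times R$ is a $T(n)$-equivalence, so $\widetilde{\THH}(A)\to\THH(R)$ is a $T(n)$-equivalence as well.
\end{proof}

\section{Topological Hochschild homology of $y(n)$}\label{sec:yn}
In this section, we show that $\THH(y(n))$ is nontrivial at all heights $m\ge n$, and we prove Theorem~\ref{thmA}(3).

\subsection{Recollections}
Let $1\le n<\infty$. The ring $y(n)$ is the Thom spectrum of
\[
\Omega J_{p^n-1}S^2\longrightarrow\Omega^2S^3\longrightarrow B\mathrm{GL}_1\bS_{(p)}\,,
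\]
where $J_{p^n-1}S^2\subset\Omega S^3$ is a stage of the James construction and the second map is the double loop map extending $1-p$. The Thom spectrum of the second map is $y(\infty)=H\f_p$. We have $\pi_0y(n)=\f_p$, and the map $y(n)\to H\f_p$ identifies the mod~$p$ homology of $y(n)$ with the subalgebra
\[
H_*y(n)=P(\xi_1,\dots,\xi_n)\otimes E(\tau_0,\dots,\tau_{n-1})
\]
of the dual Steenrod algebra~\cite{Mah79,MRS01}. Here $\xi_i$ and $\tau_i$ are the conjugate Milnor generators. At $p=2$, with conjugate generators~$\zeta_i$, we put $\tau_i=\zeta_{i+1}$ and $\xi_i=\zeta_i^2$, and we read $E(-)$ as the span of the square-free monomials. With a suitable choice of sign, the Milnor primitive $Q_m$ acts as the derivation with
\begin{equation}\label{eq:Q}
Q_m\xi_i=0,\qquad Q_m\tau_i=\xi_{i-m}^{p^m}\,,
\end{equation}
where $\xi_0=1$ and $\xi_i=0$ for $i<0$. We call a module \emph{$Q_m$-acyclic} if its Margolis homology $\ker Q_m/\operatorname{im}Q_m$ vanishes.

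For $m<n$ we have $Q_m\tau_m=1$, so $H_*y(n)$ is $Q_m$-acyclic and $y(n)$ is $K(m)$-acyclic. Since it is a $p$-local ring, $y(n)$ is $L^f_{n-1}$-acyclic. The complex $J_{p^n-1}S^2$ has one cell in each of the dimensions $0,2,\dots,2p^n-2$, so $y(n)$ is smooth by Lemma~\ref{lem:thom}. We abbreviate $X_n=\THH(y(n))$ for $n\le\infty$. Its homotopy groups are finite $p$-groups.

\subsection{Morava K-theory of $\THH(y(n))$}
\begin{lem}\label{lem:height-n}
We have $K(n)_*X_n\ne0$.
\end{lem}
\begin{proof}
By~\eqref{eq:Q}, the matrix $(Q_j\tau_i)_{0\le i,j<n}$ is unitriangular over $P(\xi_1,\dots,\xi_n)$. So $H_*y(n)$ is free over $E(Q_0,\dots,Q_{n-1})$, with primitives $P(\xi_1,\dots,\xi_n)$. The Adams spectral sequence for $BP\langle n\rangle_*y(n)$ therefore has
\[
\mathrm{E}_2=\Ext_{E(Q_0,\dots,Q_n)}(\f_p,H_*y(n))\cong P(v_n)\otimes P(\xi_1,\dots,\xi_n)\,.
\]
It is concentrated in even stems and collapses. Hence the Johnson--Wilson homology $E(n)_*y(n)$ is even and nonzero. By Lemma~\ref{lem:thom}, $X_n$ has a finite filtration whose quotients are even suspensions of~$y(n)$. So $E(n)_*X_n$ is also even and nonzero. The lemma follows because $X_n$ is $K(m)$-acyclic for $m<n$ and $E(n)$ is Bousfield equivalent to $K(0)\oplus\dots\oplus K(n)$.
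\end{proof}

\begin{lem}\label{lem:unit}
For $m>n$, the unit $\bS\to k(m)$ factors through the unit $\bS\to X_n$.
\end{lem}
\begin{proof}
Choose an $\bE_1$~ring structure on $k(m)$ and put $A=y(n)^e$. We first lift the ring map $A\to H\f_p$ to $k(m)$. The Postnikov tower of $k(m)$ consists of square-zero extensions~\cite[Corollary~7.4.1.28]{HA}. So the obstructions are maps of $A$-bimodules
\[
L_A=\fib(A\otimes A\to A)\longrightarrow\Sigma^{j+1}H\pi_jk(m),\qquad j\ge2p^m-2\,.
\]
By Lemma~\ref{lem:thom}, $y(n)$ has bimodule cells of dimension at most $2p^n-2$. So $A$, and hence $L_A$, has $A$-bimodule cells of dimension at most $4p^n-4$. Since $2p^m-2>4p^n-4$, the obstructions vanish.

As a left or right $A$-module, $y(n)$ is obtained from $A$ by attaching even-dimensional cells. Since $\pi_*k(m)$ is even, the ring map $A\to k(m)$ extends to a left module map and to a right module map $y(n)\to k(m)$. The composite
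\[
X_n=y(n)\otimes_Ay(n)\longrightarrow k(m)\otimes_Ak(m)\longrightarrow k(m)
\]
sends $1$ to~$1$.
\end{proof}

\subsection{Continuous Morava K-theory}
Let $\sigma$ be the degree one operator on $H_*X_n$ given by the circle action. It is a differential which commutes with $Q_m$ up to sign. Write $N_n$ for its homology.

\begin{lem}\label{lem:margolis}
The map $N_n\to N_\infty$ is injective, and $N_n$ is $Q_m$-acyclic for $0<m\le n$. The kernel of $\sigma$ on $H_*X_n$ is $Q_m$-acyclic for $0<m<n$.
\end{lem}
\begin{proof}
We recall the case $n=\infty$ from~\cite[\S5]{AR05}. We have $H_*X_\infty=H_*y(\infty)\otimes P(\sigma\tau_0)$, and $\sigma$ is a derivation with $\sigma\xi_i=0$ and $\sigma\tau_{i+1}=(\sigma\tau_i)^p$. The B\"okstedt spectral sequence collapses if $p=2$. For odd~$p$, its only differentials are generated by $d^{p-1}\gamma_j(\sigma\tau_i)=\sigma\xi_{i+1}\cdot\gamma_{j-p}(\sigma\tau_i)$ for $j\ge p$.

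The $\mathrm{E}^2$-page for $y(n)$ is the Hochschild homology of $H_*y(n)$, and it injects into the one for~$y(\infty)$. So it has the same differentials through $d^{p-1}$. The resulting $\mathrm{E}^p$-page again injects, so there are no further differentials. Thus $H_*X_n$ is a subspace of $H_*X_\infty$ with the induced filtration, and
\begin{equation}\label{eq:gr}
\Gr H_*X_n=H_*y(n)\otimes P_p(\sigma\tau_0,\dots,\sigma\tau_{n-1})\,,
\end{equation}
where each $\sigma\tau_i$ has filtration one.

The operator $\sigma$ raises filtration by at most one. The homology of the induced differential on~\eqref{eq:gr} is
\[
P(\xi_1,\dots,\xi_n)\otimes E\big(\tau_i(\sigma\tau_i)^{p-1}:0\le i<n\big)\,,
\]
which injects into the corresponding group for $n=\infty$. For $n=\infty$, the generators are represented up to sign by the $\sigma$-cycles $\xi_i$ and $\tau'_{i+1}=\tau_{i+1}-\tau_i(\sigma\tau_i)^{p-1}$. So the spectral sequence of the filtered complex $(H_*X_n,\sigma)$ collapses at this page for $n=\infty$, and hence for all~$n$. It follows that $N_n$ injects into
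\[
N_\infty=P(\xi_1,\xi_2,\dots)\otimes E(\tau'_1,\tau'_2,\dots)\,.
\]
Moreover, if we filter by the number of factors~$\tau_i'$, then
\[
\Gr N_n=P(\xi_1,\dots,\xi_n)\otimes E(\tau'_1,\dots,\tau'_n)\,.
\]

By~\eqref{eq:Q}, we have $Q_m\sigma\tau_i=0$, and $Q_m(\tau_i)(\sigma\tau_i)^{p-1}$ is a $\sigma$-boundary. Hence $Q_m\tau'_i=\xi_{i-m}^{p^m}$ in $N_\infty$. So $Q_m$ lowers the number of factors $\tau_i'$ by one, and it makes $\Gr N_n$ a Koszul complex. If $0<m\le n$, this complex is acyclic because $Q_m\tau'_m=1$. Hence $N_n$ is $Q_m$-acyclic.

Now suppose $0<m<n$. Then $H_*X_n$ is also $Q_m$-acyclic, by~\eqref{eq:gr}. The exact sequences
\[
0\to\operatorname{im}\sigma\to\ker\sigma\to N_n\to0,\qquad 0\to\ker\sigma\to H_*X_n\xrightarrow{\sigma}\operatorname{im}\sigma\to0
\]
show that the Margolis homology of $\ker\sigma$ is $2p^m$-periodic. It is bounded below, so it vanishes.
\end{proof}

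The continuous homology of~\cite{AKQ} is the limit of the homology of the skeletal tower of $\TC^-$ or the Greenlees tower of~$\TP$. The stages of these towers commute with $k(m)\otimes-$, and their $k(m)$-homology is finite in each degree. Hence
\[
k(m)^c_*\TC^-(y(n))=\pi_*(k(m)\otimes X_n)^{h\bT},\quad k(m)^c_*\TP(y(n))=\pi_*(k(m)\otimes X_n)^{t\bT}.
\]

\begin{thm}\label{thm:continuous}
The class $v_m$ annihilates $k(m)^c_*\TP(y(n))$ for $0<m\le n$, and it annihilates $k(m)^c_*\TC^-(y(n))$ for $0<m<n$.
\end{thm}
\begin{proof}
Let $G(W)$ denote $(W\otimes X_n)^{t\bT}$ in the first case and $(W\otimes X_n)^{h\bT}$ in the second. The Tate or homotopy fixed point spectral sequence for $\pi_*G(H\f_p)$ has $d^2=t\sigma$. Its $\mathrm{E}^3$-page is, respectively,
\[
P(t^{\pm1})\otimes N_n\qquad\text{or}\qquad\ker\sigma\ \oplus\ tP(t)\otimes N_n\,.
\]
For $n=\infty$ there are no further differentials~\cite[Theorem~5.1 and \S6]{BR05}. Since $N_n$ injects into $N_\infty$, the same holds for all~$n$. By Lemma~\ref{lem:margolis}, the $\mathrm{E}^\infty$-page is $Q_m$-acyclic. The filtration is complete and exhaustive, so $\pi_*G(H\f_p)$ is $Q_m$-acyclic.

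Put $M=\pi_*G(k(m))$. The cofiber sequence $\Sigma^{2p^m-2}k(m)\to k(m)\to H\f_p$ gives an exact couple whose first differential is~$Q_m$, up to a unit. The derived couple shows that $v_m$ acts bijectively on $v_mM$. On the other hand, the limit of the tower of multiplications by $v_m$ on $G(k(m))$ is zero. This holds for homotopy orbits by connectivity, for homotopy fixed points because limits commute, and hence for the Tate construction. By the Milnor sequence, $\lim(M,v_m)=0$. Therefore $v_mM=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:final}
We now assemble the results of the previous sections.

\begin{thm}\label{thm:main}
Let $F\in\{\K,\TC,\TC^-,\TP\}$. Then $F(y(n))$ is $T(m)$-acyclic for $0<m<n$, and it is not $K(m)$-acyclic for $m=0$ or $m\ge n$.
\end{thm}
\begin{proof}
The unit $\bS\to\TP(\f_p)$ factors through $F(y(n))$, and $\pi_0\TP(\f_p)=\z_p$. This settles the case $m=0$.

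Let $m\ge1$. By the Dundas--Goodwillie--McCarthy theorem, the fiber of $\K(y(n))\to\TC(y(n))$ agrees $p$-adically with the fiber of $\K(\f_p)\to\TC(\f_p)$, whose $p$-completion is bounded above. So $\K(y(n))$ and $\TC(y(n))$ are $T(m)$-equivalent.

If $0<m<n$, then Proposition~\ref{prop:vanishing} shows that $\TC^-(y(n))$ and $\TP(y(n))$ are $T(m)$-acyclic. Hence so are $\TC(y(n))$ and $\K(y(n))$.

If $m\ge n$, then $K(m)_*X_n\ne0$ by Lemmas~\ref{lem:height-n} and~\ref{lem:unit}. By Corollary~\ref{cor:nonvanishing}, none of $\TC^-(y(n))$, $\TP(y(n))$, and $(X_n)_{h\bT}$ is $K(m)$-acyclic. It remains to treat $\K(y(n))$. For $m>n$, Lemma~\ref{lem:unit} and the trace show that the unit of $k(m)$ factors through $\K(y(n))$, and this unit is nonzero in $K(m)$-homology. For $m=n$, Theorem~\ref{thm:goodwillie} gives
\[
K(n)_*\K(y(n))\cong K(n)_{*-1}\big((X_n)_{h\bT}\big)\ne0\,.\qedhere
\]
\end{proof}

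\begin{thm}\label{thm:exponent}
For $0<m<n$, the class $v_m^2$ annihilates $k(m)_*\TC^-(y(n))$ and $k(m)_*\TP(y(n))$.
\end{thm}
\begin{proof}
Let $Y$ be a connective cyclotomic spectrum whose homotopy groups are finite $p$-groups. By~\cite[\S II.4]{NS18}, its genuine fixed points are
\[
\TR^{r+1}(Y)\simeq Y^{hC_{p^r}}\times_{Y^{tC_{p^r}}}Y^{hC_{p^{r-1}}}\times\dots\times_{Y^{tC_p}}Y\,.
\]
This is a finite extension of the spectra $Y_{hC_{p^i}}$, so it is connective and its formation commutes with $k(m)\otimes-$. Let $\TF(Y)$ be the limit along the inclusions of fixed points. Passing to the limit above gives a fiber sequence
\begin{equation}\label{eq:TF}
\TF(Y)\longrightarrow\prod_{i\ge0}Y^{h\bT}\longrightarrow\prod_{i\ge0}Y^{t\bT},
\end{equation}
where the second map sends $(y_i)$ to $(\can(y_i)-\varphi(y_{i+1}))$.

For $Y=X_n$, the map $\varphi$ is an equivalence by Proposition~\ref{prop:segal}. So projection to $y_0$ gives $\TF(X_n)\simeq\TC^-(y(n))\simeq\TP(y(n))$. The spectrum $k(m)$ is connective and of finite type, so tensoring with it commutes with limits of towers of connective spectra. Hence
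\[
k(m)\otimes\TF(X_n)\simeq\TF(k(m)\otimes X_n)\,.
\]
Now apply~\eqref{eq:TF} to $Y=k(m)\otimes X_n$. By Theorem~\ref{thm:continuous}, $k(m)_*\TF(X_n)$ is an extension of two modules annihilated by~$v_m$.
\end{proof}

\end{document}
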